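\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\theta_\star}
\newcommand{\tm}{T_{max}}

\begin{document}
\title{Global classical solutions for large data\\ in Blackstock's equation of nonlinear acoustics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Blackstock's equation
\[
  \psi_{tt}=(c^2+\beta\psi_t)\Delta\psi+b\Delta\psi_t+2\nabla\psi\cdot\nabla\psi_t \qquad\qquad(\star)
\]
is studied in a smoothly bounded domain $\Omega\subset\R^N$, under homogeneous Dirichlet or Neumann conditions.
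It describes sound of finite amplitude in a thermoviscous fluid with parameter of nonlinearity $\beta=B/A>0$.
The global existence results available so far appear to be restricted to small data.

We show that all sufficiently smooth data with positive local speed of sound, however large, generate a unique
global classical solution, provided that either $N=2$, or $N\ge3$ and $\beta\le\frac4N$.
This includes every ideal gas in three dimensions, and every fluid with $\beta>0$ in two.

The proof reads ($\star$) as a taxis system with signal consumption. In this form the equation has a Lyapunov
functional, in which an entropy of order $\frac2\beta$ is paired with the kinetic energy of the flow.
For $N\ge3$ the resulting bounds are combined with a pointwise subsolution property. For $N=2$ we show that
a solution can steepen near a point only at the price of a proportional increase of the potential.

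\medskip\noindent
{\bf Key words:} nonlinear acoustics, Blackstock equation, large data, global existence\\
{\bf AMS Classification:} 35L72 (primary); 35A01, 35B45, 35Q35, 76Q05 (secondary)
\end{abstract}

\section{Introduction}
Our subject is the strongly damped wave equation
\begin{equation}\label{0}
  \psi_{tt}=(c^2+\beta\psi_t)\Delta\psi+b\Delta\psi_t+2\nabla\psi\cdot\nabla\psi_t,
  \qquad x\in\Omega,\ t>0,
\end{equation}
in a bounded domain $\Omega\subset\R^N$. The cases of principal interest are $N=3$ and $N=2$.

Equation (\ref{0}) goes back to Blackstock (\cite{blackstock}; see also \cite{crighton}, \cite{HB}).
Along with the equations of Kuznetsov and Westervelt, it is one of the standard models of nonlinear acoustics.
The velocity of the fluid is $-\nabla\psi$. The positive constants $c$ and $b$ are the speed and the diffusivity of
sound in the medium at rest, and $c^2+\beta\psi_t$ is the square of the local speed of sound.
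The number $\beta=B/A$ is a material constant. For an ideal gas with adiabatic exponent $\gamma\le\frac53$ it equals
$\gamma-1$, so that $\beta\approx0.4$ for air, whereas $\beta\approx5$ for water.

\medskip\noindent
{\bf The regularity problem.}\quad
The quadratic terms in (\ref{0}) make wave profiles steepen, and in several dimensions waves may also focus.
The basic question is whether the damping always prevents singularities.
The usual acoustic energy does not decide this, because testing (\ref{0}) by $\psi_t$ in general leaves a cubic
term of no definite sign. Moreover, the damping is only partially smoothing: the potential $\psi$ never becomes more
regular than its initial value.

\medskip\noindent
{\bf Existence results for related problems.}\quad
Fritz, Nikoli\'c and Wohlmuth \cite{FNW} proved global well-posedness and exponential decay in the Dirichlet problem for
(\ref{0}) with small data. Nikoli\'c and Said-Houari \cite{NS} relaxed the regularity required of these data.
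The corresponding theory for the equations of Westervelt and Kuznetsov is also one of small solutions
(\cite{MU}, \cite{KL}, \cite{MW}). We know of no global result for (\ref{0}) with general large data when $N\ge2$.

Our approach comes from the theory of chemotaxis. Let $a:=\frac2\beta$. As we recall in Section \ref{s2.1}, an affine
substitution turns (\ref{0}) into
\begin{equation}\label{sys}
  \left\{\begin{array}{l}
  \theta_t=\Delta\theta+\theta\Delta v+a\nabla v\cdot\nabla\theta,\\[1mm]
  v_t=\theta,
  \end{array}\right.
\end{equation}
where $\theta$ is proportional to $c^2+\beta\psi_t$. The function $z=e^{-v}$ satisfies $z_t=-\theta z$, so it behaves
like a signal consumed by a population of density $\theta$.
For $a=1$, (\ref{sys}) is indeed a chemotaxis model with logarithmic sensitivity and non-diffusing signal, for which
large one-dimensional solutions and small higher-dimensional solutions were constructed in \cite{LPZ} and \cite{LLZ}.
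For $a\ne1$ the first equation is not in divergence form.
Large-data regularity for consumption systems has recently been obtained in \cite{SWY}, but there the signal diffuses,
which it does not in (\ref{sys}).

\medskip\noindent
{\bf Main results.}\quad
We supplement (\ref{0}) by the initial conditions
\begin{equation}\label{0i}
  \psi(\cdot,0)=\psi_0\quad\mbox{and}\quad\psi_t(\cdot,0)=\psi_1\qquad\mbox{in }\Omega,
\end{equation}
and by one of the two boundary conditions
\begin{equation}\label{0b}
  \mbox{(N)}\quad\frac{\partial\psi}{\partial\nu}=0\quad\mbox{on }\pO,
  \qquad\qquad\mbox{(D)}\quad\psi=0\quad\mbox{on }\pO.
\end{equation}
On the data we assume that, with some $\alpha\in(0,1)$,
\begin{equation}\label{init}
  \left\{\begin{array}{l}
  \psi_0,\psi_1\in C^{2+\alpha}(\bO)\mbox{ satisfy the chosen boundary condition,}\\[1mm]
  c^2+\beta\psi_1>0\mbox{ in }\bO,\quad\mbox{and}\\[1mm]
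  c^2\Delta\psi_0+b\Delta\psi_1+2\nabla\psi_0\cdot\nabla\psi_1=0\mbox{ on $\pO$ in the case (D).}
  \end{array}\right.
\end{equation}
The second line says that the local speed of sound is initially positive, and the third is the usual compatibility
condition.

\begin{theo}\label{main}
  Let $\Omega\subset\R^N$ be a bounded domain with smooth boundary, let $b$, $c$ and $\beta$ be positive, and suppose that
  \begin{equation}\label{cond}
    N=2,\qquad\mbox{or}\qquad N\ge3\ \mbox{ and }\ \beta\le\frac4N.
  \end{equation}
  Then for either boundary condition in (\ref{0b}), and for all $\psi_0$ and $\psi_1$ fulfilling (\ref{init}), the problem
  (\ref{0}), (\ref{0i}), (\ref{0b}) has exactly one global classical solution such that
  \[
    \psi,\ \psi_t\in C^{2+\alpha,1+\frac\alpha2}(\bO\times[0,T])\qquad\mbox{for all }T>0.
  \]
  This solution satisfies $c^2+\beta\psi_t>0$ in $\bO\times[0,\infty)$.
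\end{theo}

\noindent
{\bf Remark.}\quad
For $N=3$, (\ref{cond}) reads $\beta\le\frac43$ and thus holds for all ideal gases.
The threshold is dictated by scaling. We shall control $\theta$ in $L^{\max\{a,1\}}(\Omega)$, while (\ref{sys}) is
invariant under $(\theta,v)\mapsto(\lambda^2\theta,v)(\lambda x,\lambda^2t)$, for which $L^{N/2}$ is the critical space.
The theorem includes both critical situations, namely $N\ge3$ with $\beta=\frac4N$, and $N=2$ with $\beta\ge2$.
It does not cover the supercritical case of liquids such as water in three dimensions.
Our pointwise bounds may depend on time, and we make no claim on the large time behavior.

\medskip
Two steps of the proof have counterparts in Winkler's analysis of the chemotaxis-Navier-Stokes system in \cite{win}, which
builds on \cite{DLM} and \cite{win12}. There the entropy of the cell density is added to a weighted Dirichlet integral
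of the consumed signal, so that the cross terms cancel, and to a multiple of the kinetic energy of the fluid.
In (\ref{sys}) the single quantity $\io|\nabla v|^2=\io\frac{|\nabla z|^2}{z^2}$ plays both of the latter roles.
The cancellation survives for every $a$ if the logarithmic entropy is replaced by one of order $a$ (Lemma \ref{lem_en}).
Secondly, the transport term in \cite{win} is absorbed into second-order dissipation by an interpolation which costs
only the supremum norm of the transported quantity. A similar interpolation gives our extensibility criterion
(Lemma \ref{lem_ext}).

Section \ref{s2} contains the reformulation, the local theory and this criterion.
The Lyapunov functional is derived in Section \ref{s3.1}, and Section \ref{s3.2} uses it to bound $\theta$ when $N\ge3$.
The planar case needs a different argument, which occupies Sections \ref{s3.3} and \ref{s3.4}.
Theorem \ref{main} is deduced in Section \ref{s4}.

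\section{Preliminaries}\label{s2}
\subsection{Reformulation and local solutions}\label{s2.1}
We put $a:=\frac2\beta$ and $\ts:=\frac{c^2}{b^2}$, and substitute
\begin{equation}\label{subst}
  v(x,t):=\ts t+\frac\beta b\,\psi\Big(x,\frac tb\Big),\qquad
  \theta(x,t):=\ts+\frac{\beta}{b^2}\,\psi_t\Big(x,\frac tb\Big).
\end{equation}
Then (\ref{0}) is equivalent to (\ref{sys}), with initial data $v_0:=\frac\beta b\psi_0$ and
$\theta_0:=\ts+\frac\beta{b^2}\psi_1>0$. The boundary conditions become
\begin{equation}\label{bc}
  \mbox{(N)}\quad\frac{\partial\theta}{\partial\nu}=\frac{\partial v}{\partial\nu}=0,
  \qquad\qquad\mbox{(D)}\quad\theta=\ts,\quad v=\ts t.
\end{equation}
From now on the data are fixed. For linear parabolic Schauder and $L^q$ estimates we refer to \cite{LSU}.

\begin{lem}\label{lem_loc}
  There exist $\tm\in(0,\infty]$ and a unique solution $(\theta,v)$ of (\ref{sys}), (\ref{bc}) with these data which
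  belongs to $(C^{2+\alpha,1+\frac\alpha2}(\bO\times[0,T]))^2$ for all $T<\tm$, such that
  \begin{equation}\label{ext0}
    \mbox{if $\tm<\infty$, then}\quad\sup_{t<\tm}\|\theta(\cdot,t)\|_{C^{2+\alpha}(\bO)}=\infty.
  \end{equation}
  Moreover $\theta>0$ in $\bO\times[0,\tm)$. In particular, $v$ increases with $t$, and $v\ge\min v_0$.
\end{lem}
\proof
For $\bar\theta\in X:=C^{2+\alpha,1+\frac\alpha2}(\bO\times[0,T])$ let $v:=v_0+\int_0^t\bar\theta$, and let $\theta$ solve
the first equation in (\ref{sys}), which now is linear. The compatibility conditions hold by (\ref{init}).
For $T\le1$, the map $\bar\theta\mapsto(\nabla v,\Delta v)$ is Lipschitz from $X$ to $C^{\alpha,\frac\alpha2}$ with constant
$O(T^{1-\frac\alpha2})$. By Schauder's estimates, $\bar\theta\mapsto\theta$ therefore is a contraction on a suitable ball
of $X$ if $T$ is small, depending only on the norms of $\theta_0$ and $v_0$ in $C^{2+\alpha}(\bO)$.
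This gives existence, uniqueness and, since $v_t=\theta$, also (\ref{ext0}).
Positivity follows from the maximum principle.
\qed

Second derivatives of $v$ can be recovered from an ordinary differential equation. The quantity $h$ below
resembles the effective viscous flux of compressible flow (\cite{hoff}). We let
\begin{equation}\label{M}
  M(x,t):=\max_{0\le\tau\le t}\Big\{\sqrt{\theta(x,\tau)}+|\nabla v(x,\tau)|\Big\},
  \qquad x\in\bO,\ t\in[0,\tm).
\end{equation}
This function is continuous, and nondecreasing with respect to $t$.

\begin{lem}\label{lem_h}
  The function $h:=\theta-\Delta v-\frac a2|\nabla v|^2$ satisfies
  \begin{equation}\label{h}
    h_t+\theta h=\theta\Big(\theta-\frac a2|\nabla v|^2\Big),
  \end{equation}
  and there exists $C>0$ such that
  \begin{equation}\label{lap}
    |\Delta v|\le C(1+M^2)\qquad\mbox{in }\bO\times[0,\tm).
  \end{equation}
\end{lem}
\proof
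By (\ref{sys}), $h_t=\theta_t-\Delta\theta-a\nabla v\cdot\nabla\theta=\theta\Delta v$, which is (\ref{h}).
Since $\theta>0$, it follows that $|h(x,t)|$ is at most the larger of $|h(x,0)|$ and
$\max_{\tau\le t}|\theta-\frac a2|\nabla v|^2|(x,\tau)$. This implies (\ref{lap}).
\qed

\subsection{An extensibility criterion}
An absorption argument reduces our task to finding an upper bound for $\theta$.

\begin{lem}\label{lem_ext}
  If $\tm<\infty$, then $\theta$ is unbounded in $\Omega\times(0,\tm)$.
\end{lem}
\proof
Suppose that $\tm<\infty$ and that $\theta$ is bounded. Then $v$ is bounded as well.
Fix $q>\frac{N+2}{1-\alpha}$ and let $I(t):=\int_0^t\|\theta(\cdot,\tau)\|_{W^{2,q}(\Omega)}^qd\tau$.
As $v=v_0+\int_0^t\theta$, there is $C_1>0$ such that
\begin{equation}\label{e1}
  \|v(\cdot,t)\|_{W^{2,q}(\Omega)}^q\le C_1(1+I(t))\qquad\mbox{for all }t\in(0,\tm).
\end{equation}
We apply the Gagliardo-Nirenberg inequality
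$\|\nabla\varphi\|_{L^{2q}}^2\le C\|\varphi\|_{L^\infty}\|\varphi\|_{W^{2,q}}$ to both $\theta$ and $v$.
Together with Young's inequality it shows that for each $\eps>0$,
\[
  \|\theta\Delta v+a\nabla v\cdot\nabla\theta\|_{L^q(\Omega)}^q
  \le\eps\|\theta\|_{W^{2,q}(\Omega)}^q+C(\eps)\|v\|_{W^{2,q}(\Omega)}^q.
\]
Maximal $L^q$ regularity for the heat equation satisfied by $\theta-\ts$, combined with (\ref{e1}), yields $C_2>0$ independent
of $\eps$ and $t$ such that
\[
  I(t)\le C_2+C_2\eps I(t)+C_1C_2C(\eps)\int_0^t(1+I(\tau))d\tau\qquad\mbox{for all }t\in(0,\tm).
\]
Choosing $\eps=\frac1{2C_2}$, we see from Gronwall's lemma that $I$ is bounded.
Hence $\theta\in W^{2,1}_q(\Omega\times(0,\tm))$. By our choice of $q$, the functions $\theta$ and $\nabla\theta$, and
therefore also $\nabla v$, belong to $C^{\alpha,\frac\alpha2}(\bO\times[0,\tm])$.
Solving the linear equation (\ref{h}), we find that the same is true of $h$, and thus of $\Delta v$.
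Schauder's estimates now contradict (\ref{ext0}).
\qed

\section{A priori estimates}
\subsection{An energy functional}\label{s3.1}
We introduce the nonnegative convex function
\[
  \Phi(s):=\int_{\ts}^s\int_{\ts}^\sigma\xi^{a-2}\,d\xi\,d\sigma,\qquad s>0.
\]
For $a=1$ it differs from $s\ln s$ by an affine function. The functional in the next lemma then has the form of the
chemotactic part of that in \cite{win}, for the signal $z=e^{-v}$ with sensitivity $\frac1z$ and consumption rate $z$.

\begin{lem}\label{lem_en}
  For every $a>0$ and either boundary condition,
  \begin{equation}\label{en}
    \frac d{dt}\bigg\{\io\Phi(\theta)+\frac{\ts^{a-1}}2\io|\nabla v|^2\bigg\}+\io\theta^{a-2}|\nabla\theta|^2=0
    \qquad\mbox{for all }t\in(0,\tm).
  \end{equation}
\end{lem}
\proof
We test the first equation in (\ref{sys}) by $\Phi'(\theta)$. No boundary terms appear, since $\Phi'(\ts)=0$. Thus
\[
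  \frac d{dt}\io\Phi(\theta)+\io\theta^{a-2}|\nabla\theta|^2
  =\io\big\{(a-1)\Phi'(\theta)-\theta\Phi''(\theta)\big\}\nabla v\cdot\nabla\theta.
\]
Here $(a-1)\Phi'(s)=s^{a-1}-\ts^{a-1}$ and $s\Phi''(s)=s^{a-1}$, so the expression in braces is the constant $-\ts^{a-1}$.
Because $\frac12\frac d{dt}\io|\nabla v|^2=\io\nabla v\cdot\nabla\theta$, this proves (\ref{en}).
\qed

\begin{lem}\label{lem_bd}
  Suppose that $\tm<\infty$. Then
  \begin{equation}\label{H1}
    \sup_{t<\tm}\Big\{\|\theta(\cdot,t)\|_{L^1(\Omega)}+\|v(\cdot,t)\|_{W^{1,2}(\Omega)}\Big\}<\infty.
  \end{equation}
  If $N\ge3$ and $a\ge\frac N2$, then also
  \begin{equation}\label{crit}
    \int_0^{\tm}\io\theta^{\frac{N+2}2}<\infty.
  \end{equation}
\end{lem}
\proof
Since $\Phi$ grows at least linearly at infinity, (\ref{en}) bounds $\io\theta$ and $\io|\nabla v|^2$.
As $\frac d{dt}\io v=\io\theta$, (\ref{H1}) follows.
If $a>1$, then $s^a\le C(\Phi(s)+1)$ for all $s>0$, so that (\ref{en}) implies
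\[
  \theta^{\frac a2}\in L^\infty((0,\tm);L^2(\Omega))\cap L^2((0,\tm);W^{1,2}(\Omega))
  \subset L^{\frac{2(N+2)}N}(\Omega\times(0,\tm)).
\]
It remains to note that $\frac{a(N+2)}N\ge\frac{N+2}2$ when $a\ge\frac N2$.
\qed

\subsection{Boundedness of $\theta$ when $N\ge3$}\label{s3.2}
Multiplying by $e^v$ removes $\Delta v$ from the equation for $\theta$, as is familiar from taxis systems with
non-diffusing signal (\cite{FT}). For $a>1$ this also produces a favorable term which absorbs the entire drift.

\begin{lem}\label{lem_sub}
  Let $a>1$ and $\lambda:=\frac{a^2}{4(a-1)}\ge1$. Then $y:=(\theta e^v)^\lambda$ satisfies
  \begin{equation}\label{sub}
    y_t\le\Delta y+\lambda\theta y\qquad\mbox{in }\Omega\times(0,\tm).
  \end{equation}
\end{lem}
\proof
For $w:=\theta e^v$ we have
$\Delta w=e^v(\Delta\theta+2\nabla v\cdot\nabla\theta+\theta\Delta v+\theta|\nabla v|^2)$ and
$e^v\nabla\theta=\nabla w-w\nabla v$. Hence (\ref{sys}) and Young's inequality give
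\begin{align*}
  w_t&=\Delta w+(a-2)\nabla v\cdot\nabla w-(a-1)w|\nabla v|^2+\theta w\\
     &\le\Delta w+\frac{(a-2)^2}{4(a-1)}\,\frac{|\nabla w|^2}w+\theta w.
\end{align*}
Since $\frac{(a-2)^2}{4(a-1)}=\lambda-1$, multiplication by $\lambda w^{\lambda-1}$ yields (\ref{sub}).
\qed

The integrability in (\ref{crit}) is precisely what the potential in (\ref{sub}) requires.

\begin{lem}\label{lem_3d}
  Let $N\ge3$ and $a\ge\frac N2$, and suppose that $\tm<\infty$. Then $\theta$ is bounded in $\Omega\times(0,\tm)$.
\end{lem}
\proof
With $y$ from Lemma \ref{lem_sub}, fix $K\ge\max\{\|y(\cdot,0)\|_{L^\infty(\Omega)},(\ts e^{\ts\tm})^\lambda\}$.
On $\pO$ we have $\frac{\partial y}{\partial\nu}=0$ in the case (N), and $y\le K$ in the case (D).
Given $p\ge2$, we test (\ref{sub}) by $(y-K)_+^{p-1}$ and write $\zeta:=(y-K)_+^{p/2}$. This gives $C_1>0$ such that
\[
  \frac d{dt}\io\zeta^2+2\io|\nabla\zeta|^2\le C_1\io\theta\zeta^2+C_1\io\theta .
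\]
Let $q:=\frac{N+2}2$. By the inequalities of H\"older, Gagliardo-Nirenberg and Young,
\[
  C_1\io\theta\zeta^2
  \le C_2\|\theta\|_{L^q(\Omega)}\|\zeta\|_{W^{1,2}(\Omega)}^{\frac{2N}{N+2}}\|\zeta\|_{L^2(\Omega)}^{\frac4{N+2}}
  \le\|\zeta\|_{W^{1,2}(\Omega)}^2+C_3\|\theta\|_{L^q(\Omega)}^q\io\zeta^2 .
\]
In view of Lemma \ref{lem_bd}, Gronwall's lemma shows that $y\in L^\infty((0,\tm);L^p(\Omega))$ for every finite $p$.
Since
\begin{equation}\label{thy}
  \theta\le e^{-\min v_0}\,y^{\frac1\lambda},
\end{equation}
we obtain $\theta y\in L^\infty((0,\tm);L^N(\Omega))$.
Let $e^{t\Delta}$ denote the Neumann or the Dirichlet heat semigroup, respectively. By comparison,
\[
  y(\cdot,t)\le K+\lambda\int_0^te^{(t-\tau)\Delta}(\theta y)(\cdot,\tau)\,d\tau
  \le K+C_4\int_0^t\big(1+(t-\tau)^{-\frac12}\big)d\tau .
\]
So $y$ is bounded, and by (\ref{thy}) so is $\theta$.
\qed

\subsection{Local estimates in the planar case}\label{s3.3}
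Throughout Sections \ref{s3.3} and \ref{s3.4} we assume that $N=2$ and $T:=\tm<\infty$, while $a>0$ is arbitrary.
For $a\le1$ there is no analogue of Lemma \ref{lem_sub}. We shall prove instead that $M\le Ce^{Kv}$, which by
(\ref{H1}) is sufficient in two dimensions.

The argument is local. There is $\bar r\in(0,1]$ such that each $x_0\in\bO$ is the origin of a coordinate system on a
neighborhood of the closed disc $\overline B_{\bar r}$, chosen as follows.
If ${\rm dist}(x_0,\pO)>\bar r$, we merely translate. Otherwise we use arc length along $\pO$ and the signed distance
from $\pO$ as coordinates, so that $\pO$ becomes a straight line, and we extend $\theta$, $v$ and $M$ evenly across it.
The correspondingly extended metric is Lipschitz continuous and comparable to the Euclidean one, uniformly in $x_0$.
In the case (N), the extended functions satisfy (\ref{sys}) a.e.\ in the whole disc, with the operators of this metric.
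Below, $|x|$, $B_r(y)$ and $B_r=B_r(0)$ refer to these coordinates, and no constant depends on $x_0$.

We first collect what linear theory says on a disc where $M$ is under control.

\begin{lem}\label{lem_lin}
  Let $L\ge1$ and $\kappa\in(0,\frac12)$. Suppose that $B_r(y)\subset B_{\bar r}$, that $t\in[r^2,T)$, and that
  $M(\cdot,t)\le\frac Lr$ in $B_r(y)$. Then the following hold.
  \begin{itemize}
  \item[(i)] $|\theta(y,t)-\theta(y,t')|\le C(L)\,r^{-3}(t-t')^{\frac12}$ for all $t'\in[t-\frac{r^2}2,t]$.
  \item[(ii)] If $t'\in[0,t]$ and $s:=v(\cdot,t)-v(\cdot,t')$ satisfies $s\le\eps\le1$ in $B_r(y)$, then
    $|\nabla s(y)|\le\frac{C(L)\sqrt\eps}{r}$.
  \item[(iii)] In the case (N), and also in the case (D) if $B_r(y)$ does not meet $\pO$,
    \[
      \theta(x,t'-\kappa r^2)\le C(L,\kappa)\,\theta(y,t')
      \qquad\mbox{for all $x\in B_{(1-\kappa)r}(y)$ and $t'\in[r^2,t]$.}
    \]
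  \end{itemize}
\end{lem}
\proof
By (\ref{M}) and (\ref{lap}), in $B_r(y)\times[0,t]$ we have $0<\theta\le L^2r^{-2}$, $|\nabla v|\le Lr^{-1}$ and
$|\Delta v|\le CL^2r^{-2}$. After parabolic rescaling to unit size, $r^2\theta$ is therefore a bounded positive solution of
a linear uniformly parabolic equation whose lower order coefficients are bounded in terms of $L$.
Hence (i) follows from local $W^{2,1}_q$ estimates with large $q$, applied up to the boundary in the case (D), and (iii)
is the parabolic Harnack inequality (\cite{AS}).

As for (ii), we have $0\le s\le\eps$ and $|\Delta s|\le CL^2r^{-2}$, and on $\pO$ either $\frac{\partial s}{\partial\nu}=0$
or $s$ is constant. The local gradient estimate for Poisson's equation in $B_{\sqrt\eps r}(y)$ thus gives
$|\nabla s(y)|\le C\big(\frac{\eps}{\sqrt\eps r}+\sqrt\eps r\cdot L^2r^{-2}\big)$.
\qed

Our next lemma states that no finer structure can form as long as $v$ hardly increases. Its proof uses a standard
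selection of a weighted maximum point (cf.\ \cite{PQS}).

\begin{lem}\label{lem_A}
  There exists $\eps_0\in(0,1)$ with the following property. If $r\le\bar r$ and $r^2\le t_1<t_2<T$ are such that
  \[
    M(\cdot,t_1)\le\frac1r\quad\mbox{and}\quad v(\cdot,t_2)-v(\cdot,t_1)\le\eps_0\qquad\mbox{in }B_r,
  \]
  then $M(x,t_2)\le\frac4{r-|x|}$ for all $x\in B_r$.
\end{lem}
\proof
Otherwise there is a first time $t\in(t_1,t_2]$ at which the maximum of $(r-|x|)M(x,t)$ over $\overline B_r$ equals $4$.
Let it be attained at $y$, and put $\delta:=r-|y|\in(0,r]$. Since $t$ is the first such time,
\[
  \sqrt{\theta(y,t)}+|\nabla v(y,t)|=\frac4\delta,\qquad\mbox{and}\qquad
  M(\cdot,t)\le\frac8\delta\quad\mbox{in }B_{\delta/2}(y).
\]
We apply Lemma \ref{lem_lin} in $B_{\delta/2}(y)$ with $L=4$. If $\eps_0$ is small, then (ii) gives
\[
  |\nabla v(y,t)|\le|\nabla v(y,t_1)|+\frac{C\sqrt{\eps_0}}\delta\le\frac2\delta,
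\]
so that $\theta(y,t)\ge4\delta^{-2}$. By (i) there is $\kappa>0$, independent of $\eps_0$, such that
$\theta(y,\cdot)\ge2\delta^{-2}$ in $[t-\kappa\delta^2,t]$.
This interval does not contain $t_1$, because $\theta(y,t_1)\le r^{-2}\le\delta^{-2}$.
Hence $v(y,t)-v(y,t_1)=\int_{t_1}^t\theta(y,\tau)d\tau\ge2\kappa$, which is absurd if $\eps_0<2\kappa$.
\qed

This still leaves the possibility that a very narrow peak travels into $B_r$ from outside and raises $v$ only along its
path. Such a path is excluded by (\ref{H1}): an increase of $v$ must also occur well inside a disc in which the
solution is still regular.

\begin{lem}\label{lem_B}
  There exists $\eta\in(0,\frac14)$ with the following property. Let $r\le\bar r$ and $r^2\le t_1<t_2<T$, write
  $s(x,t):=v(x,t)-v(x,t_1)$, and suppose that
  \[
    M(\cdot,t_1)\le\frac1r\quad\mbox{in }B_r\qquad\mbox{and}\qquad\max_{\overline B_{r/2}}s(\cdot,t_2)=\eps_0.
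  \]
  Then there are $\rho\in[\frac r2,r]$, $t\in(t_1,t_2]$ and $\hat x\in B_{\rho-\eta r}$ such that
  \begin{equation}\label{B}
    s(\hat x,t)\ge\frac{\eps_0}4\qquad\mbox{and}\qquad M(x,t)\le\frac4{\rho-|x|}\quad\mbox{for all }x\in B_\rho .
  \end{equation}
\end{lem}
\proof
For $\rho\in[\frac r2,r]$ let $t_\rho\in(t_1,t_2]$ be the time at which $\max_{\overline B_\rho}s(\cdot,t)=\eps_0$;
thus $t_{r/2}=t_2$. By Lemma \ref{lem_A}, the second property in (\ref{B}) holds with $t=t_\rho$.
It therefore suffices to derive a contradiction, for small $\eta$, from the assumption that
\begin{equation}\label{hyp}
  s(\cdot,t_\rho)<\frac{\eps_0}4\quad\mbox{in }B_{\rho-\eta r}\qquad\mbox{for all }\rho\in\Big[\frac r2,r\Big].
\end{equation}
Consider the closed set of radii
\[
  G:=\Big\{\sigma\in[0,r]\ \Big|\ \max_{|x|=\sigma}s(x,t_2)\ge\frac{\eps_0}2\Big\}.
\]
Given $\rho\in[\frac r2,r]$, choose $y\in\overline B_\rho$ with $s(y,t_\rho)=\eps_0$.
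By (\ref{hyp}), $\delta:=\rho-|y|$ lies in $[0,\eta r]$. If $\delta=0$, then $\rho\in G$, because $s$ increases with $t$.
If $\delta>0$, then $|\nabla s(\cdot,t_\rho)|\le2M(\cdot,t_\rho)\le\frac8\delta$ on the segment from $y$ to the origin.
Hence $[|y|-\kappa\delta,|y|]\subset G$ with some $\kappa\in(0,1)$ which does not depend on $\eta$.

So each $\rho\in[\frac r2,r]\setminus G$ is the right endpoint of an interval of length at most $2\eta r$ in which $G$ has
density at least $\frac\kappa2$. By Vitali's covering lemma there is $C_1>0$, independent of $\eta$, such that
\begin{equation}\label{dens}
  \big|G\cap(I+[-2\eta r,0])\big|\ge C_1|I|\qquad\mbox{for every interval }I\subset\Big[\frac r2,r\Big].
\end{equation}
Let $\rho_\star:=\frac r2-\eta r\ge\frac r4$. We use (\ref{dens}) for $I=\rho_\star+\eta r\,[2\cdot4^j,4^{j+1}]$, where
$j\ge1$ and $4^{j+1}\eta\le\frac12$. The enlarged intervals lie in $\rho_\star+\eta r\,[4^j,4^{j+1}]$, so they do not
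overlap. Denoting the number of admissible $j$ by $n(\eta)$, we obtain
\begin{equation}\label{low}
  \int_{G\cap(\rho_\star,r)}\frac{d\sigma}{\sigma-\rho_\star}\ge\frac{C_1}2\,n(\eta),
  \qquad\mbox{where $n(\eta)\to\infty$ as $\eta\searrow0$.}
\end{equation}
On the other hand, $f:=(s(\cdot,t_2)-\frac{\eps_0}4)_+$ vanishes in $B_{\rho_\star}$ by (\ref{hyp}), and on each circle
\[
  \max_{|x|=\sigma}f^2\le\frac1{2\pi\sigma}\int_{\partial B_\sigma}f^2+2\int_{\partial B_\sigma}f|\nabla f| .
\]
We divide by $\sigma-\rho_\star$ and integrate. Hardy's inequality along rays then shows that
\[
  \frac{\eps_0^2}{16}\int_{G\cap(\rho_\star,r)}\frac{d\sigma}{\sigma-\rho_\star}
  \le C_2\int_{B_r\setminus B_{\rho_\star}}\Big\{\frac{f^2}{(|x|-\rho_\star)^2}+|\nabla f|^2\Big\}
  \le C_3\int_{B_r}|\nabla f|^2 .
\]
By (\ref{H1}), the right-hand side is bounded independently of $\eta$, $r$, $t_1$ and $t_2$.
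This contradicts (\ref{low}) if $\eta$ is small enough.
\qed

\subsection{Boundedness of $\theta$ when $N=2$}\label{s3.4}
We now count how often the length scale near a given point can shrink.

\begin{lem}\label{lem_exp}
  There exist $C>0$ and $K>0$ such that
  \begin{equation}\label{exp}
    M\le Ce^{Kv}\qquad\mbox{in }\bO\times[0,T).
  \end{equation}
\end{lem}
\proof
Fix $t_0\in(0,T)$ with $\ts(T-t_0)\le\frac{\eps_0}{16}$, and then $r_0\in(0,\bar r]$ such that $r_0^2\le t_0$ and
$M(\cdot,t_0)\le\frac1{r_0}$ in $\bO$. Since $v$ is bounded from below, it is enough to prove (\ref{exp}) at an arbitrary point
$(x_0,t^\star)\in\bO\times(t_0,T)$. We work in the coordinates centered at $x_0$.

Let $r_j:=16^{-j}r_0$. Given $t_j$, we define $t_{j+1}$ as the time in $(t_j,t^\star]$ at which
\[
  \max_{\overline B_{r_j/2}}\big\{v(\cdot,t_{j+1})-v(\cdot,t_j)\big\}=\eps_0,
\]
if there is one, and otherwise we stop. As $\theta$ is bounded in $\Omega\times(0,t^\star)$, the process stops at some
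$t_J$ with $J\ge0$.
If $M(\cdot,t_j)\le\frac1{r_j}$ in $B_{r_j}$, then Lemma \ref{lem_A}, applied in $B_{r_j/2}$, gives
$M\le\frac{16}{r_j}=\frac1{r_{j+1}}$ in $B_{r_j/4}$ up to time $t_{j+1}$, or up to time $t^\star$ if $j=J$. By induction,
\begin{equation}\label{MJ}
  M(\cdot,t_j)\le\frac1{r_j}\quad\mbox{in }B_{r_j}\quad\mbox{for all }j\le J,
  \qquad\mbox{and}\qquad M(x_0,t^\star)\le\frac{16^{J+1}}{r_0}.
\end{equation}
To estimate $J$, we apply Lemma \ref{lem_B} to each $j<J$, with $r=r_j$ and the times $t_j$ and $t_{j+1}$.
It yields $\rho$, $t$ and $\hat x$ as in (\ref{B}). With $R:=\rho-\frac{\eta r_j}2\le r_j$ and $L:=\frac8\eta$, we then have
\begin{equation}\label{stage}
  M(\cdot,t)\le\frac8{\eta r_j}\le\frac LR\quad\mbox{in }B_R,\qquad
  |\hat x|<R-\frac{\eta r_j}2,\qquad
  v(\hat x,t)-v(\hat x,t_j)\ge\frac{\eps_0}4 .
\end{equation}

We first consider the indices $j$ for which (N) holds or $r_j\le{\rm dist}(x_0,\pO)$.
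Let $\kappa:=\min\{\frac\eta2,\frac{\eps_0}{8L^2}\}$. Then Lemma \ref{lem_lin} (iii) in $B_R$ shows that
\[
  C(L,\kappa)\int_{t_j}^t\theta(x_0,\tau)d\tau
  \ge\int_{t_j-\kappa R^2}^{t-\kappa R^2}\theta(\hat x,\tau)d\tau
  \ge\frac{\eps_0}4-\kappa R^2\cdot\frac{L^2}{R^2}\ge\frac{\eps_0}8 .
\]
Thus $v(x_0,t_{j+1})-v(x_0,t_j)\ge\eps_1:=\frac{\eps_0}{8C(L,\kappa)}$. Since $v(x_0,\cdot)$ increases, there are at most
$\frac1{\eps_1}(v(x_0,t^\star)-\min v_0)$ indices of this kind.

For the remaining indices, (D) holds and $r_j>{\rm dist}(x_0,\pO)$.
The gradient bound contained in (\ref{stage}) implies that $v(\cdot,t)-v(\cdot,t_j)\ge\frac{\eps_0}8$ in a disc
$D_j\subset B_{r_j}$ of radius $C_1r_j$ centered at $\hat x$, where $C_1>0$ depends only on $\eps_0$, $\eta$ and $\Omega$.
Therefore
\[
  f:=v(\cdot,t^\star)-v(\cdot,t_0)-\ts(t^\star-t_0)\in W^{1,2}_0(\Omega)
\]
satisfies $f\ge\frac{\eps_0}{16}$ in $D_j$, while ${\rm dist}(\cdot,\pO)\le2r_j$ there.
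Each of the sets $D_j\setminus B_{C_1r_j/2}$ has area at least $\frac34|D_j|$, and these sets have bounded overlap because the
$r_j$ decrease geometrically. The number of the indices in question is thus at most
\[
  C_2\io\frac{f^2}{{\rm dist}(\cdot,\pO)^2}\le C_3\io|\nabla f|^2\le C_4,
\]
by Hardy's inequality and (\ref{H1}).

Altogether $J\le C_4+\frac1{\eps_1}(v(x_0,t^\star)-\min v_0)$, and (\ref{exp}) follows from (\ref{MJ}).
\qed

\begin{lem}\label{lem_2d}
  Let $N=2$ and $a>0$, and suppose that $\tm<\infty$. Then $\theta$ is bounded in $\Omega\times(0,\tm)$.
\end{lem}
\proof
By (\ref{H1}) and Trudinger's inequality, $\io e^{4Kv}$ is bounded in $(0,\tm)$.
Since $|\nabla v|\le M$, (\ref{exp}) then bounds $v(\cdot,t)$ in $W^{1,4}(\Omega)$, and hence in $L^\infty(\Omega)$.
A second application of (\ref{exp}) shows that $M$ is bounded, and we have $\theta\le M^2$.
\qed

\section{Proof of Theorem \ref{main}}\label{s4}
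Since $a=\frac2\beta$, condition (\ref{cond}) means that either $N=2$, or $N\ge3$ and $a\ge\frac N2$.
If $\tm$ were finite, then $\theta$ would be bounded by Lemma \ref{lem_2d} or Lemma \ref{lem_3d}, respectively, contrary to
Lemma \ref{lem_ext}. Hence $\tm=\infty$.
Undoing the substitution (\ref{subst}), we obtain a global solution of (\ref{0}), (\ref{0i}), (\ref{0b}).
Its regularity, its uniqueness and the positivity of $c^2+\beta\psi_t$ are contained in Lemma \ref{lem_loc}.
\qed

\end{document}
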